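\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claiminproof}{\begin{quote}\emph{Claim.}}{\end{quote}}
\newenvironment{proofinproof}{\begin{quote}\emph{Proof.}}{\hfill$\triangleleft$\end{quote}}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On Optimal $\beta$-Plurality Points in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a multiset of $n$ voters in $\Reals^d$ and let $0<\beta\leq 1$. A point $p$ is a \emph{$\beta$-plurality point} for $V$ if no competitor beats it in a vote in which all distances to $p$ are multiplied by $\beta$. Let $\beta(V)$ be the best factor achievable for $V$, and let $\beta^*_d$ be the best factor achievable for all voter sets in $\Reals^d$. Aronov, de Berg, Gudmundsson, and Horton showed that $\beta^*_2=\sqrt3/2$. For $d\geq3$ the known bounds were $\max(1/\sqrt d,\,0.557)\leq\beta^*_d\leq\sqrt3/2$. We obtain the following results.
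\begin{itemize}
\item Every finite multiset of voters in $\Reals^d$ has a $(\sqrt3/2)$-plurality point. Hence $\beta^*_d=\sqrt3/2$ for all $d\geq2$, as conjectured by Filtser and Filtser.
\item For fixed $d$, a point achieving $\beta(V)$ can be computed in $O(n^{d+1})$ expected time. The previous bound was $n^{O(d^2)}$.
\item For fixed $d$, a point achieving $(1-\eps)\cdot\beta(V)$ can be computed in $O(\frac{n}{\eps^d}\log\frac1\eps)$ time. The previous bound was superquadratic in $n$.
\end{itemize}
\end{abstract}

\section{Introduction}

\paragraph{Background.}
In the spatial model of voting~\cite{black,downs}, voters and proposals are points in $\Reals^d$, and each voter supports the nearer of two proposals. A proposal that loses no such vote is called a \emph{plurality point}. On the line a median has this property. In two or more dimensions, a plurality point exists only under strong symmetry conditions on the voters~\cite{plott}.

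Aronov, de Berg, Gudmundsson, and Horton~\cite{abgh} therefore asked how large a multiplicative advantage a proposal needs in order to be unbeatable. In political terms, this advantage is the \emph{valence} of a candidate in the model of Hollard and Rossignol~\cite{hr}. We show that the advantage needed in the plane is enough in every dimension.

\paragraph{$\beta$-Plurality points: definition and main questions.}
Fix a multiset $V$ of $n$ voters in $\Reals^d$ and a factor $0<\beta\leq1$. In a vote between a proposal $p$ and a competitor $q$, a voter $v$ is won by $p$ if $\beta\cdot|pv|<|qv|$, is won by $q$ if $\beta\cdot|pv|>|qv|$, and is tied otherwise. We call $p$ a \emph{$\beta$-plurality point} if no $q\in\Reals^d$ wins more voters than $p$ does. This property is preserved when $\beta$ decreases. Following~\cite{abgh}, put
\[
\beta(p,V):=\sup\{\beta: p\text{ is a $\beta$-plurality point for }V\},\qquad
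\beta(V):=\sup_{p}\beta(p,V),\qquad
\beta^*_d:=\inf_{V}\beta(V),
\]
where the infimum is over all finite multisets in $\Reals^d$. The combinatorial question is to determine $\beta^*_d$. The algorithmic question is to find, for a given $V$, a point $p$ for which $\beta(p,V)$ is equal or close to $\beta(V)$.

Aronov et al.~\cite{abgh} proved that $\beta^*_2=\sqrt3/2$ and that $1/\sqrt d\leq\beta^*_d\leq\sqrt3/2$ for $d\geq3$. They computed points achieving these lower bounds in $O(n\log n)$ and $O(n)$ time, respectively. For fixed $d$ they also gave an exact algorithm for $\beta(V)$ with running time $n^{O(d^2)}$, and a $(1-\eps)$-approximation with running time $O(\frac{n^2}{\eps^{3d-2}}\log\frac{n}{\eps^{d-1}}\log^2\frac1\eps)$. They left open the value of $\beta^*_d$ for $d\geq3$ and the existence of a subquadratic approximation algorithm.

Filtser and Filtser~\cite{ff} proved that $\beta^*_d\geq0.557$ for all $d$. They conjectured that the right constant is $\sqrt3/2$ in every Euclidean space of dimension at least two, and $1/2$ over general metric spaces. Kellerhals and Peters~\cite{kp} identified $\beta$-plurality with the one-center case of proportional clustering under the Droop quota. In that setting Cookson, Deltl, and Oh~\cite{cdo} recently proved the conjecture for general metric spaces. To our knowledge the Euclidean conjecture has remained open for every $d\geq3$.

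\paragraph{Results.}
In Section~\ref{se:bounds} we prove that $\beta^*_d=\sqrt3/2$ for all $d\geq2$, and that this factor is attained. The result follows from a statement about balls. If each ball of a family contains more than half of the voters, then the balls have a common point once their radii are multiplied by $2/\sqrt3$.

Such balls intersect pairwise, so the statement should be compared with Gr\"unbaum's work on expansion constants~\cite{g59,g60}. For arbitrary pairwise intersecting balls in $\Reals^d$ the optimal multiplier is Jung's constant $\sqrt{2d/(d+1)}$. Combined with Observation~\ref{obs:balls} below, this already gives $\beta^*_d\geq\sqrt{(d+1)/(2d)}$, which is tight only for $d\leq 2$. Our proof uses one more property of majorities: any $d+1$ of them are witnessed by only $d+1$ weighted voters. An extremal counterexample therefore consists of two simplices held in equilibrium by a \emph{square} nonnegative matrix, and we show that no such matrix exists.

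In Section~\ref{se:alg} we treat the algorithmic question for fixed $d$, using the fact that $1/\beta(p,V)$ is a convex function of $p$. We compute an optimal point in $O(n^{d+1})$ expected time and a $(1-\eps)$-approximation in $O(\frac n{\eps^d}\log\frac1\eps)$ time. In particular, the guarantee achievable in linear time rises from $1/\sqrt d$ to any constant below $\sqrt3/2$.

\paragraph{Notation.}
We write $\bar B(c,r)$ for the closed ball with center $c$ and radius $r$. A closed ball is a \emph{majority ball} if it contains more than $n/2$ voters. Let $R(c)$ be the smallest radius of a majority ball centered at $c$. Thus $R(c)$ is the $(\lfloor n/2\rfloor+1)$-st smallest distance from $c$ to a voter, and $|R(c)-R(c')|\leq|cc'|$. We write $\ip xy$ for the inner product and $|x|$ for the norm.

\section{Bounds on $\beta^*_d$}\label{se:bounds}

We begin by expressing plurality in terms of majority balls. This description is due to Filtser and Filtser~\cite{ff}, who break ties in favor of $p$. We include a proof, which shows that it also holds exactly when tied voters abstain.

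\begin{observation}\label{obs:balls}
Let $0<\beta<1$. A point $p$ is a $\beta$-plurality point for $V$ if and only if $\beta\cdot|pc|\leq R(c)$ for all $c\in\Reals^d$.
\end{observation}
\begin{proof}
We first show that $p$ fails to be a $\beta$-plurality point exactly when some competitor wins more than $n/2$ voters. One direction is clear. For the other, suppose that $q$ wins $W$ voters, loses $L<W$, and ties $T$. Then $q\neq p$, so no tied voter is located at $q$. Choose a vector $e$ with $\ip{e}{v-q}\neq0$ for all tied voters $v$, and choose its sign so that at least $T/2$ of these products are positive. For small $t>0$, the point $q+te$ wins at least $W+T/2>n/2$ voters.

Now place $p$ at the origin and write $q=(1-\beta^2)c$. For every $v$ we have
\[
|qv|^2-\beta^2|pv|^2=(1-\beta^2)\bigl(|cv|^2-\beta^2|pc|^2\bigr).
\]
Hence $q$ wins exactly the voters with $|cv|<\beta\cdot|pc|$. There are more than $n/2$ of them if and only if $R(c)<\beta\cdot|pc|$.
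\end{proof}

The upper bound comes from the equilateral triangle of Aronov et al.~\cite{abgh}. The observation gives a short way to verify it.

\begin{lemma}[\cite{abgh}]\label{lem:upper}
$\beta^*_d\leq\sqrt3/2$ for $d\geq2$.
\end{lemma}
\begin{proof}
Let $V$ consist of three unit vectors $v_1,v_2,v_3$ with sum zero, and put $c_i:=-2v_i$. Then $R(c_i)=\sqrt3$. For any $p$ we have $\sum_i|pc_i|^2=3|p|^2+12$, so $|pc_i|\geq2$ for some $i$. By Observation~\ref{obs:balls}, $\beta(p,V)\leq\sqrt3/2$.
\end{proof}

\paragraph{A tight bound in every dimension.}
For the lower bound we work on the unit sphere. A \emph{majority system} of dimension $d$ and level $\gamma$ consists of finitely many unit vectors $u_i\in\Reals^d$, called \emph{centers}, and finitely many unit vectors $v_j\in\Reals^d$, called \emph{voters}, with weights $w_j\geq0$ summing to $1$. We require that
\[
0\in\conv\{u_i\}\qquad\text{and}\qquad \sum_{j\,:\,\ip{u_i}{v_j}\geq\gamma}w_j>\frac12\quad\text{for every }i.
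\]
Our goal is to show that the level is never more than $1/2$. The first step is to bring a counterexample into a rigid form.

Call unit vectors $u_0,\dots,u_d,v_0,\dots,v_d\in\Reals^d$ a \emph{$\gamma$-equilibrium} if there is a nonnegative matrix $(a_{ij})_{0\leq i,j\leq d}$, with entries summing to $1$, whose row sums $\lambda_i:=\sum_ja_{ij}$ and column sums $\kappa_j:=\sum_ia_{ij}$ are positive and which has the following properties.
\begin{itemize}
\item[(P1)] If $a_{ij}>0$, then $\ip{u_i}{v_j}=\gamma$.
\item[(P2)] $\sum_ja_{ij}v_j=\gamma\lambda_iu_i$ for every $i$, and $\sum_ia_{ij}u_i=\gamma\kappa_jv_j$ for every $j$.
\item[(P3)] The linear dependencies among $u_0,\dots,u_d$ are exactly the multiples of $(\lambda_0,\dots,\lambda_d)$. Those among $v_0,\dots,v_d$ are exactly the multiples of $(\kappa_0,\dots,\kappa_d)$.
\end{itemize}
The matrix $(a_{ij})$ plays the role of an equilibrium stress, a standard tool in the study of locally optimal packings; see, for instance, Connelly~\cite{connelly}.

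\begin{lemma}\label{lem:extremal}
If there is a majority system of level greater than $1/2$, then there is a $\gamma$-equilibrium with $1/2<\gamma<1$.
\end{lemma}
\begin{proof}
Let $d\geq1$ be the smallest dimension in which a majority system of level greater than $1/2$ exists.

\begin{claiminproof}
In a majority system of dimension $d$ and level $\gamma'>1/2$, every set of centers whose convex hull contains the origin spans $\Reals^d$.
\end{claiminproof}
\begin{proofinproof}
Suppose that such a set spans a proper subspace $L$, and discard all other centers. Project each voter orthogonally onto $L$ and normalize it. If the projection is zero, use any unit vector in $L$ instead. Projection preserves inner products with the remaining centers, and normalization does not decrease the positive ones. We obtain a majority system of level $\gamma'$ in $L$, contradicting the choice of $d$.
\end{proofinproof}

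A set as in the claim is linearly dependent and spans $\Reals^d$, so it has at least $d+1$ elements. This has the following consequence.
\begin{quote}
Suppose a majority system of dimension $d$ and level greater than $1/2$ has exactly $d+1$ centers. Then their linear dependencies are the multiples of one vector with positive entries. In particular, the centers form a simplex with the origin in its interior.\hfill$(\ast)$
\end{quote}

\emph{Step 1: reducing to $d+1$ centers and $d+1$ voters.}
Take a majority system of dimension $d$ and level $\gamma'>1/2$. By Carath\'eodory's theorem and the claim, we may assume that it has exactly $d+1$ centers $u_0,\dots,u_d$. For each voter $v_j$ define $\chi_j\in\{0,1\}^{d+1}$ by letting its $i$-th entry be $1$ if and only if $\ip{u_i}{v_j}\geq\gamma'$. The point $z:=\sum_jw_j\chi_j$ lies in the polytope $P:=\conv\{\chi_j\}$, and all its entries exceed $1/2$.

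Let $t\geq0$ be maximal such that $z':=z+t\cdot(1,\dots,1)$ lies in $P$. Then $z'$ is a boundary point of $P$ in $\Reals^{d+1}$, so it is a convex combination of points $\chi_j$ lying in one supporting hyperplane. By Carath\'eodory's theorem in that hyperplane, $d+1$ of these points suffice. Use the coefficients of this combination as new weights. All entries of $z'$ exceed $1/2$, so we again have a majority system of level $\gamma'$. After adding voters of weight zero if necessary, its voters are $v_0,\dots,v_d$.

\medskip
\emph{Step 2: maximizing the level.}
Fix the weights and the set $I:=\{(i,j):\ip{u_i}{v_j}\geq\gamma'\}$, and let the vectors move. Among all tuples of unit vectors $u_0,\dots,u_d,v_0,\dots,v_d$ with $0\in\conv\{u_i\}$, choose one that maximizes
\[
\min_{(i,j)\in I}\ip{u_i}{v_j}.
\]
A maximizer exists by compactness. Let $\gamma\geq\gamma'$ be the maximum. With the fixed weights, the maximizer is a majority system of level $\gamma$, so $(\ast)$ applies to it.

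Two sets of voters of weight greater than $1/2$ intersect. Hence for all $i,i'$ there is a $j$ with $(i,j)\in I$ and $(i',j)\in I$. If $\gamma=1$, all centers would therefore coincide, which is impossible because $0\in\conv\{u_i\}$. Thus $\gamma<1$.

\medskip
\emph{Step 3: finding the matrix.}
Let $I_0\subseteq I$ consist of the pairs with $\ip{u_i}{v_j}=\gamma$. On the vector space of all tuples $(x_0,\dots,x_d,y_0,\dots,y_d)$ with $x_i\perp u_i$ and $y_j\perp v_j$, consider the linear forms
\[
\ell_{ij}:=\ip{x_i}{v_j}+\ip{u_i}{y_j},\qquad (i,j)\in I_0.
\]
Suppose all these forms are positive at some tuple. For small $t>0$, replace each $u_i$ and $v_j$ by the normalizations of $u_i+tx_i$ and $v_j+ty_j$. The derivative of $\ip{u_i}{v_j}$ at $t=0$ is $\ell_{ij}$, so all inner products indexed by $I$ then exceed $\gamma$. By $(\ast)$ the origin stays in the convex hull of the centers. This contradicts maximality.

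Gordan's theorem states that if finitely many linear forms cannot be made positive simultaneously, then some convex combination of them vanishes identically. So there are $a_{ij}\geq0$, supported on $I_0$ and summing to $1$, with $\sum a_{ij}\ell_{ij}\equiv0$. Property (P1) holds by construction. The vector $\sum_ja_{ij}v_j$ is orthogonal to every $x_i\perp u_i$, so it is a multiple of $u_i$. Its inner product with $u_i$ is $\gamma\lambda_i$. This proves the first half of (P2), and the second half is symmetric.

Summing the equations in (P2) gives
\[
\sum_j\kappa_jv_j=\gamma\sum_i\lambda_iu_i\qquad\text{and}\qquad\sum_i\lambda_iu_i=\gamma\sum_j\kappa_jv_j.
\]
Since $0<\gamma<1$, both sums are zero. By $(\ast)$, all $\lambda_i$ are positive and (P3) holds for the centers. By (P2), every $u_i$ now lies in the span of $\{v_j:\kappa_j>0\}$, so these voters span $\Reals^d$. They are also linearly dependent, so there are at least $d+1$ of them. As we have only $d+1$ voters, all $\kappa_j$ are positive and the dependencies among the voters form a one-dimensional space. This completes (P3).
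\end{proof}

Next we show that the matrix of an equilibrium satisfies weighted versions of the two incidence equations of a symmetric block design. Comparing these equations bounds $\gamma$.

\begin{lemma}\label{lem:design}
If a $\gamma$-equilibrium exists with $0<\gamma<1$, then $\gamma\leq1/2$.
\end{lemma}
\begin{proof}
We first bound the entries of the matrix. By (P2) we have $\sum_ia_{ij}(u_i-\gamma v_j)=0$ for each $j$. By (P1), all vectors $u_i-\gamma v_j$ with $a_{ij}>0$ have the same length $\sqrt{1-\gamma^2}>0$. The triangle inequality then shows that no coefficient exceeds the sum of the others. The same argument applies to the rows, so
\begin{equation}\label{eq:half}
a_{ij}\leq\kappa_j/2\qquad\text{and}\qquad a_{ij}\leq\lambda_i/2\qquad\text{for all }i,j.
\end{equation}

Now put $M_{ik}:=\sum_ja_{ij}a_{kj}/\kappa_j$. Applying (P2) twice, we get
\[
\sum_kM_{ik}u_k=\gamma\sum_ja_{ij}v_j=\gamma^2\lambda_iu_i.
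\]
For fixed $i$, the numbers $M_{ik}-\gamma^2\lambda_i\delta_{ik}$ thus form a linear dependency among the $u_k$; here $\delta_{ik}$ is the Kronecker delta. By (P3) they equal $s_i\lambda_k$ for some scalar $s_i$. Summing over $k$, and using $\sum_kM_{ik}=\lambda_i$ and $\sum_k\lambda_k=1$, we find $s_i=(1-\gamma^2)\lambda_i$. The roles of centers and voters can be exchanged in this argument. Hence
\begin{align}
\sum_j\frac{a_{ij}a_{kj}}{\kappa_j}&=\gamma^2\lambda_i\delta_{ik}+(1-\gamma^2)\lambda_i\lambda_k&&\text{for all }i,k,\label{eq:rows}\\
\sum_i\frac{a_{ij}a_{il}}{\lambda_i}&=\gamma^2\kappa_j\delta_{jl}+(1-\gamma^2)\kappa_j\kappa_l&&\text{for all }j,l.\label{eq:cols}
\end{align}

Fix any column $j$ and define $\xi_i:=a_{ij}/\kappa_j$ and $\eta_i:=a_{ij}/\lambda_i$. The $\xi_i$ sum to $1$, and all $\xi_i$ and $\eta_i$ lie in $[0,1/2]$ by~\eqref{eq:half}. Number the rows so that $\eta_0\geq\eta_1\geq\dots\geq\eta_d$. Equation~\eqref{eq:cols} with $l=j$, divided by $\kappa_j$, reads
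\[
\sum_i\xi_i\eta_i=\gamma^2+(1-\gamma^2)\kappa_j.
\]
In equation~\eqref{eq:rows} with $(i,k)=(0,1)$, all terms on the left are nonnegative. Keeping only the term of column $j$ gives
\[
\eta_0\eta_1\leq(1-\gamma^2)\kappa_j.
\]
Finally, since $\xi_0\leq1/2$ and $\eta_0\geq\eta_1$,
\[
\sum_i\xi_i\eta_i\leq\xi_0\eta_0+(1-\xi_0)\eta_1\leq\frac{\eta_0+\eta_1}2.
\]
Together, the last three displays yield
\[
\gamma^2\leq\frac{\eta_0+\eta_1}2-\eta_0\eta_1=\frac14-\Bigl(\frac12-\eta_0\Bigr)\Bigl(\frac12-\eta_1\Bigr)\leq\frac14.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:extremal} and~\ref{lem:design} show that no majority system has level greater than $1/2$. We now return from the sphere to $\Reals^d$. The proof starts like the usual proof of Jung's theorem.

\begin{lemma}\label{lem:expand}
Consider finitely many voters in $\Reals^d$ with nonnegative weights summing to $1$. Suppose each of the balls $\bar B(c_1,r_1),\dots,\bar B(c_m,r_m)$ contains voters of total weight greater than $1/2$. Then there is a point $p$ with $|pc_i|\leq\frac2{\sqrt3}\,r_i$ for all $i$.
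\end{lemma}
\begin{proof}
The balls intersect pairwise, so if some $r_i$ is zero we can take $p:=c_i$. Otherwise, let $p$ minimize $\max_i|pc_i|/r_i$ and let $t$ be the minimum. Assume for a contradiction that $t>2/\sqrt3$, and place $p$ at the origin.

Call $i$ \emph{active} if $|c_i|=tr_i$, and put $u_i:=c_i/|c_i|$ for each active $i$. The origin lies in the convex hull of these vectors. Indeed, otherwise some vector $e$ has $\ip e{u_i}>0$ for all active $i$, and moving $p$ slightly along $e$ decreases the maximum.

Let $i$ be active and let $v\in\bar B(c_i,r_i)$. Then $v\neq0$, because $t>1$. Expanding $|v-c_i|^2\leq|c_i|^2/t^2$ gives
\[
2\ip v{c_i}\geq|v|^2+(1-t^{-2})|c_i|^2\geq2\sqrt{1-t^{-2}}\cdot|v|\cdot|c_i|.
\]
Replace each voter $v\neq0$ by $v/|v|$, and each voter at the origin by an arbitrary unit vector. With the $u_i$ as centers, we obtain a majority system of level $\sqrt{1-t^{-2}}>1/2$. This is impossible.
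\end{proof}

Apply the lemma to $V$, with all weights equal to $1/n$. It shows that any finitely many of the balls $\bar B(c,\frac2{\sqrt3}R(c))$, for $c\in\Reals^d$, have a common point. These balls are compact, so all of them have a common point $p$. By Observation~\ref{obs:balls}, $p$ is a $(\sqrt3/2)$-plurality point. Together with Lemma~\ref{lem:upper}, this proves our main result.

\begin{theorem}\label{thm:main}
Every finite multiset of voters in $\Reals^d$ has a $(\sqrt3/2)$-plurality point. Consequently, $\beta^*_d=\sqrt3/2$ for all $d\geq2$.
\end{theorem}

\begin{remark}
Neither the number of voters nor the dimension has to be finite. Let $\mu$ be a Borel probability measure on a real Hilbert space. Then there is a point $p$ such that $|pc|\leq\frac2{\sqrt3}r$ whenever $\mu(\bar B(c,r))>1/2$. Indeed, closed balls are weakly compact, so it is enough to consider finitely many of them. Choose one voter in each nonempty region of their Venn diagram, and weight it by the measure of that region. Now apply Lemma~\ref{lem:expand} in the span of these voters and the centers.
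\end{remark}

\section{Finding a point that maximizes $\beta(p,V)$}\label{se:alg}

In this section $d$ is a constant. Both of our algorithms start by computing, in $O(n)$ time, a point $o$ each of whose coordinates is a median of the corresponding coordinates of the voters. (This is the point used for the bound $1/\sqrt d$ in~\cite{abgh}.) We take $o$ as the origin and compute $r:=R(o)$, again in $O(n)$ time. If $r=0$, then more than half of the voters are located at $o$. In that case $\beta(o,V)=1$ and we are done, so assume that $r>0$. Define
\[
F(p):=\sup_{c\in\Reals^d}\frac{|pc|}{R(c)}.
\]

\begin{observation}\label{obs:convex}
\leavevmode
\begin{enumerate}
\item[(i)] For every $c$ we have $|c|\leq R(c)+r$ and $r+|c|\leq K\cdot R(c)$, where $K:=1+2\sqrt d$.
\item[(ii)] $F$ is finite and convex, $F\geq1$, and $\beta(p,V)=1/F(p)$ for every $p$.
\item[(iii)] $F$ attains its minimum $F^*=1/\beta(V)$ in the ball $\bar B(o,2r)$, and $F^*<2$.
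\end{enumerate}
\end{observation}
\begin{proof}
The majority balls $\bar B(o,r)$ and $\bar B(c,R(c))$ intersect, which gives the first inequality in (i). Each closed half-space bounded by a coordinate hyperplane contains at least $n/2$ voters, so it meets $\bar B(c,R(c))$. Hence every coordinate of $c$ has absolute value at most $R(c)$, and $|c|\leq\sqrt d\,R(c)$. Since $r\leq R(c)+|c|$, the second inequality follows.

By (i) we have $R(c)>0$ and $|pc|/R(c)\leq K(|p|+|c|)/(r+|c|)$, which is bounded in $c$. Thus $F$ is a finite supremum of convex functions, and so it is convex and continuous. Letting $|c|\to\infty$ shows that $F\geq1$. Observation~\ref{obs:balls} now gives $\beta(p,V)=1/F(p)$.

For (iii), Theorem~\ref{thm:main} gives $\inf F\leq2/\sqrt3<2$. Outside $\bar B(o,2r)$ we have $F(p)\geq|p|/r>2$.
\end{proof}

\subsection{An exact algorithm}

As in the exact algorithm of~\cite{abgh}, we assume that semi-algebraic problems of constant size can be solved in constant time~\cite{bpr}. We use the following result on quasiconvex programming, due to Amenta, Bern, and Eppstein~\cite{abe}; see also~\cite{msw}. The maximum of $N$ continuous convex functions over a compact convex subset of $\Reals^d$ can be minimized in $O(N)$ expected time, provided that subproblems with $O(1)$ functions can be solved in constant time.

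Represent the ball $\bar B(c,\rho)$ by the point $(c,s)\in\Reals^{d+1}$ with $s=|c|^2-\rho^2$. The ball contains a voter $v$ if and only if
\[
|v|^2-2\ip vc+s\leq0.
\]
Each voter thus defines a closed half-space in $\Reals^{d+1}$. Construct the arrangement of the bounding hyperplanes, and traverse it to label each face with the number of half-spaces containing it, counted with multiplicity. Then triangulate the faces into relatively open, possibly unbounded, simplices. All of this takes $O(n^{d+1})$ time and produces $O(n^{d+1})$ simplices~\cite{eos,matousek}.

Let $\Sigma$ be the set of simplices whose label exceeds $n/2$. The points of these simplices represent exactly the majority balls. For $\sigma\in\Sigma$ define
\[
F_\sigma(p):=\sup_{(c,s)\in\sigma}\frac{|pc|}{\sqrt{|c|^2-s}}.
\]
Then $F=\max_{\sigma\in\Sigma}F_\sigma$. Each $F_\sigma$ is finite and convex, and it is described by a first-order formula of constant size. We can therefore minimize $F$ over $\bar B(o,2r)$ in $O(|\Sigma|)$ expected time. By Observation~\ref{obs:convex} we obtain the following theorem.

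\begin{theorem}\label{thm:exact}
For a multiset $V$ of $n$ voters in $\Reals^d$, a point $p$ with $\beta(p,V)=\beta(V)\geq\sqrt3/2$ can be computed in $O(n^{d+1})$ expected time.
\end{theorem}

\subsection{An approximation algorithm}

Let $0<\eps\leq1/2$ and put $\delta:=\eps/6$. Aronov et al.~\cite{abgh} place exponential grids of candidates $p$ around every voter. We use a single exponential grid, and we use it for the centers $c$ instead.

\paragraph{Constructing the set of centers.}
For each $0\leq i\leq\lceil\log_2(1/\delta)\rceil$, cover $\bar B(o,2^ir)$ by $O(1/\delta^d)$ cells of a cubical grid with cell diameter $\delta2^{i-1}r/K$. Let $C$ consist of $o$ and the vertices of all these cells. Then $|C|=O(\frac1{\eps^d}\log\frac1\eps)$, and $C$ has the following property.
\begin{quote}
For every $c$ with $|c|\leq r/\delta$ there is a point $c'\in C$ with $|cc'|\leq\delta\cdot R(c)$.\hfill$(\ast\ast)$
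\end{quote}
To see this, take the smallest $i\geq0$ with $|c|\leq2^ir$. Then $2^{i-1}r\leq r+|c|\leq K\cdot R(c)$ by Observation~\ref{obs:convex}(i), so a vertex of the cell containing $c$ in the $i$-th grid will do.

\paragraph{The algorithm.}
Compute $R(c)$ for each $c\in C$ by linear-time selection. Then return the point $\bar p$ that minimizes
\[
G(p):=\max_{c\in C}\frac{|pc|}{R(c)}.
\]
The first step takes $O(n|C|)$ time. The second is a weighted Euclidean $1$-center problem, which Dyer's algorithm~\cite{dyer} solves in $O(|C|)$ time in any fixed dimension.

\begin{lemma}\label{lem:approx}
$F(\bar p)\leq(1+\eps)\cdot F^*$.
\end{lemma}
\begin{proof}
Since $G\leq F$, we have $G(\bar p)\leq F^*$. As $o\in C$, this implies $|\bar p|\leq F^*r\leq2r$. Consider any $c\in\Reals^d$. We distinguish two cases, and use $F^*\geq1$ in both.

\medskip\noindent
\emph{Case I: $|c|\leq r/\delta$.} Take $c'$ as in $(\ast\ast)$. Then $R(c')\leq(1+\delta)R(c)$, and so
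\[
|\bar pc|\leq|\bar pc'|+|c'c|\leq F^*R(c')+\delta R(c)\leq(1+2\delta)F^*R(c).
\]

\noindent
\emph{Case II: $|c|>r/\delta$.} By Observation~\ref{obs:convex}(i) we have $R(c)\geq|c|-r\geq r/(2\delta)$. Hence
\[
|\bar pc|\leq|c|+2r\leq R(c)+3r\leq(1+6\delta)F^*R(c).\qedhere
\]
\end{proof}

Since $\beta(\bar p,V)=1/F(\bar p)$ and $1/(1+\eps)\geq1-\eps$, we arrive at the following result.

\begin{theorem}\label{thm:approx}
For a multiset $V$ of $n$ voters in $\Reals^d$ and $0<\eps\leq1/2$, a point $p$ with
\[
\beta(p,V)\geq(1-\eps)\cdot\beta(V)\geq(1-\eps)\cdot\sqrt3/2
\]
can be computed deterministically in $O(\frac n{\eps^d}\log\frac1\eps)$ time.
\end{theorem}

\section{Concluding Remarks}

We showed that three voters forming an equilateral triangle are a worst case for $\beta$-plurality in every dimension $d\geq2$. Together with the result of Cookson, Deltl, and Oh~\cite{cdo}, this confirms both parts of the conjecture of Filtser and Filtser~\cite{ff}. By the equivalence in~\cite{kp}, it also shows that $2/\sqrt3$ is the optimal factor for Droop-proportional clustering with one center in Euclidean space. Our argument does not cover more than one center.

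We also gave a linear-time approximation scheme for $\beta(V)$, which answers the question about subquadratic algorithms raised in~\cite{abgh}. In the plane, a point with $\beta(p,V)\geq\sqrt3/2$ can be found in $O(n\log n)$ time~\cite{abgh}. For $d\geq3$ we do not know whether this exact guarantee can be reached in near-linear time, since Theorem~\ref{thm:approx} loses a factor $1-\eps$. It would also be interesting to determine the optimal factor when a competitor needs a supermajority to win.

\begin{thebibliography}{99}

\bibitem{abe} N.~Amenta, M.~Bern, and D.~Eppstein. Optimal point placement for mesh smoothing. \emph{J. Algorithms} 30:302--323, 1999.

\bibitem{abgh} B.~Aronov, M.~de Berg, J.~Gudmundsson, and M.~Horton. On $\beta$-plurality points in spatial voting games. \emph{ACM Trans. Algorithms} 17(3):24:1--24:21, 2021. arXiv:2003.07513.

\bibitem{bpr} S.~Basu, R.~Pollack, and M.-F.~Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.

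\bibitem{black} D.~Black. On the rationale of group decision-making. \emph{J. Political Economy} 56:23--34, 1948.

\bibitem{connelly} R.~Connelly. Rigidity of packings. \emph{European J. Combin.} 29:1862--1871, 2008.

\bibitem{cdo} B.~Cookson, E.~Deltl, and Y.~Oh. Optimally selecting representative agents from a metric space. arXiv:2608.29097, 2026.

\bibitem{downs} A.~Downs. An economic theory of political action in a democracy. \emph{J. Political Economy} 65:135--150, 1957.

\bibitem{dyer} M.~E.~Dyer. On a multidimensional search technique and its application to the Euclidean one-centre problem. \emph{SIAM J. Comput.} 15:725--738, 1986.

\bibitem{eos} H.~Edelsbrunner, J.~O'Rourke, and R.~Seidel. Constructing arrangements of lines and hyperplanes with applications. \emph{SIAM J. Comput.} 15:341--363, 1986.

\bibitem{ff} A.~Filtser and O.~Filtser. Plurality in spatial voting games with constant $\beta$. arXiv:2005.04799. Preliminary version in \emph{Proc. 35th AAAI Conference on Artificial Intelligence}, 2021.

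\bibitem{g59} B.~Gr\"unbaum. On some covering and intersection properties in Minkowski spaces. \emph{Pacific J. Math.} 9:487--494, 1959.

\bibitem{g60} B.~Gr\"unbaum. Some applications of expansion constants. \emph{Pacific J. Math.} 10:193--201, 1960.

\bibitem{hr} G.~Hollard and S.~Rossignol. An alternative approach to valence advantage in spatial competition. \emph{J. Public Economic Theory} 10:441--454, 2008.

\bibitem{kp} L.~Kellerhals and J.~Peters. Proportional clustering, the $\beta$-plurality problem, and metric distortion. arXiv:2502.10068, 2025.

\bibitem{matousek} J.~Matou\v{s}ek. \emph{Lectures on Discrete Geometry}. Springer, 2002.

\bibitem{msw} J.~Matou\v{s}ek, M.~Sharir, and E.~Welzl. A subexponential bound for linear programming. \emph{Algorithmica} 16:498--516, 1996.

\bibitem{plott} C.~R.~Plott. A notion of equilibrium and its possibility under majority rule. \emph{American Economic Review} 57:787--806, 1967.

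\end{thebibliography}

\end{document}
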